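\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cc}{\mathbf c}
\DeclareMathOperator{\tr}{tr}

\title[A short proof of restricted invertibility]
{A short proof of infinite dimensional restricted invertibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Casazza and Pfander extended the Bourgain--Tzafriri Restricted
Invertibility Theorem to $\ell_1$-localized Bessel systems in infinite
dimensional Hilbert spaces. We give a short proof of their theorem
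which assumes nothing beyond linear algebra, not even the finite
dimensional theorem. We obtain the latter, with the constant of Spielman
and Srivastava, by choosing a subset that maximizes a determinant. The
passage to infinite systems is then a single estimate in an equivalent
inner product. It treats both cases of the original theorem at once and
allows the reference system to be an arbitrary frame.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The {\em Restricted Invertibility Theorem} of Bourgain and Tzafriri
\cite{BT} extracts a large, uniformly linearly independent subfamily from
a finite Bessel system. Vershynin \cite{V} showed that the
proportion of selected vectors can be taken arbitrarily close to the best
possible one. The constant in the following form is due, up to rounding
in (1), to Spielman and Srivastava \cite{SS}.

\begin{theorem}[\bf Restricted Invertibility Theorem]\label{thm:finite}
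Let $f_1,\dots,f_n$ be vectors in a Hilbert space $\HH$ with
$\|f_i\|\ge u>0$ and $\sum_{i}|\langle f,f_i\rangle|^2\le B\|f\|^2$ for
all $f\in\HH$. For each $\epsilon\in(0,1)$ there is a set
$J\subseteq\{1,\dots,n\}$ such that
\begin{enumerate}
\item $|J|\ge (1-\epsilon)\,u^2n/B$,
\item for all scalars $\{b_j\}_{j\in J}$,
\[
\Big\|\sum_{j\in J}b_jf_j\Big\|^2\ge
\big(1-\sqrt{1-\epsilon}\,\big)^2u^2\sum_{j\in J}|b_j|^2 .
\]
\end{enumerate}
\end{theorem}

Bourgain and Tzafriri asked for an infinite dimensional analogue. Casazza
and Pfander \cite{CP} proved one for $\ell_1$-localized systems, with
{\em density} in the place of cardinality. Their proof takes the finite
theorem as given and applies it on large boxes, using tools of Balan,
Casazza and Landau \cite{BCL}. To join the boxes, they reduce the index
group to $\Z^d$, truncate each vector to a finite expansion in a dual
frame, and show that the truncated analysis operators converge in norm.
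They then give separate arguments for two kinds of reference systems, and
finally undo the truncation.

Later work selects Riesz sequences with control on their distribution
without assuming $\ell_1$-localization; see Bownik and Londner \cite{BL},
Bownik \cite{B}, Bownik and van Velthoven \cite{BV}, and Chen and Liu
\cite{CL}. These results, which we do not recover, rest on the solution
of the Kadison--Singer problem \cite{MSS2} or on its method of real stable
polynomials.

In this paper we prove the theorem of Casazza and Pfander from first
principles, by means of two observations.

The first is that the set $J$ in Theorem~\ref{thm:finite} can be written
down in one step. If $\Gamma_J$ is the Gram matrix of $\{f_j\}_{j\in J}$,
then for suitable $\lambda,\mu>0$ it suffices to
\[
\text{maximize}\quad \det\frac{\Gamma_J-\lambda\,\mathrm{Id}}{\mu}
\quad\text{subject to}\quad \Gamma_J-\lambda\,\mathrm{Id}>0 .
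\]
The constraint gives (2). Since neither removing nor adding an index
increases the determinant, we obtain two inequalities which together give
(1). This replaces the iteration with a moving barrier in \cite{SS} and
the interlacing polynomials in \cite{MSS3}.

The second is that the vectors need not be truncated. For both kinds of
reference systems, localization makes the Gram matrix decay away from the
diagonal in an equivalent inner product. We select on each box in the
given inner product, and we add up the boxes in the equivalent one.

Several ingredients come from earlier work. Applying the finite theorem
on separated boxes is the strategy of \cite{CP}. Schur's test on the Gram
matrix of separated vectors was used for localized frames in
\cite{G2,BCHL}. Choosing vectors of maximal volume goes back to
Auerbach's lemma, and volumes are used in connection with restricted
invertibility in \cite{N,NY}. The positivity of the Schur complement in
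Section~\ref{sec:finite} is equivalent to the test by which \cite{SS}
decides that a vector may be added. We have not found the above extremal
problem, or the resulting proof of Theorem~\ref{thm:finite}, in the
literature.

Section~\ref{sec:notation} fixes notation and states the results.
Theorem~\ref{thm:finite} is proved in Section~\ref{sec:finite} and the
main theorem in Section~\ref{sec:main}. Section~\ref{sec:gabor} contains
the application to Gabor systems.

\section{Notation and statement of results}\label{sec:notation}

Let $\HH$ be a real or complex Hilbert space and $I$ a countable set. A
family $\{f_i\}_{i\in I}$ in $\HH$ is a {\bf frame} with bounds
$0<A\le B<\infty$ if
\[
A\|f\|^2\le\sum_{i\in I}|\langle f,f_i\rangle|^2\le B\|f\|^2,
\qquad f\in\HH ,
\]
and a {\bf Bessel system} with bound $B$ if the second inequality holds.
A frame $\{\widetilde g_k\}$ is {\bf dual} to a frame $\{g_k\}$ if
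$f=\sum_k\langle f,g_k\rangle\widetilde g_k$ for all $f\in\HH$. A
subfamily $\{f_j\}_{j\in J}$ of a Bessel system has {\bf lower Riesz
bound} $A$ if
\[
\Big\|\sum_{j\in J}b_jf_j\Big\|^2\ge A\sum_{j\in J}|b_j|^2,
\qquad \{b_j\}\in\ell_2(J).
\]
By continuity it is enough to check this for finitely supported
$\{b_j\}$. Both the Bessel bound and the lower Riesz bound pass to
subfamilies.

Throughout, $G=\Z^d\times G_0$ is a finitely generated Abelian group,
with $G_0$ finite. For $x\in\Z^d$ and $R\in\N$ we use the boxes
\[
Q_R(x)=\{y\in\Z^d:\|y-x\|_\infty\le R\}\times G_0 ,
\]
of cardinality $|Q_R|=(2R+1)^d|G_0|$. For $R\ge|G_0|$ these are the boxes
of \cite{CP}. The next two definitions follow \cite{BCHL,CP}.

\begin{definition}
Given $a:I\to G$, the {\bf lower} and {\bf upper density} of
$J\subseteq I$ are
\begin{align*}
D^-(a;J)&=\liminf_{R\to\infty}\ \inf_{x\in\Z^d}
\frac{|J\cap a^{-1}(Q_R(x))|}{|Q_R|},\\
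D^+(a;J)&=\limsup_{R\to\infty}\ \sup_{x\in\Z^d}
\frac{|J\cap a^{-1}(Q_R(x))|}{|Q_R|}.
\end{align*}
When they agree, $J$ has {\bf uniform density}, denoted by $D(a;J)$.
\end{definition}

\begin{definition}
Let $\F=\{f_i\}_{i\in I}$, $\G=\{g_k\}_{k\in G}$ and $a:I\to G$. The
triple $(\F,a,\G)$ is {\bf $\ell_1$-localized} if for some nonnegative
$r\in\ell_1(G)$,
\[
|\langle f_i,g_k\rangle|\le r(a(i)-k),\qquad i\in I,\ k\in G .
\]
We call $\G$ {\bf $\ell_1$-self-localized} if $(\G,\mathrm{id},\G)$ is
$\ell_1$-localized.
\end{definition}

The results of \cite{CP} are expressed through an unspecified continuous
function for which the finite theorem holds. So as to lose nothing, we
allow every such function.

\begin{definition}
A continuous function $\cc:(0,1)\to(0,1)$ is {\bf admissible} if
Theorem~\ref{thm:finite} holds with $\cc(\epsilon)$ in the place of
$(1-\sqrt{1-\epsilon}\,)^2$.
\end{definition}

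By Theorem~\ref{thm:finite}, one may always take
$\cc(\epsilon)=(1-\sqrt{1-\epsilon}\,)^2$. Any function as in
\cite[Theorem~6.1]{CP} is admissible as well, because $n$ vectors with
Bessel bound $B$ are, up to isometry, the columns of an operator $T$ on
$\ell_2^n$ with $\|T\|^2\le B$. Here is the main theorem.

\begin{theorem}\label{thm:main}
Let $\cc$ be admissible. Let $\F=\{f_i\}_{i\in I}$ be a Bessel system in
$\HH$ with bound $B$ and $\|f_i\|\ge u>0$ for all $i$. Let
$\G=\{g_k\}_{k\in G}$ be a frame for $\HH$, and suppose that either
\begin{enumerate}
\item[(A)] $\G$ has frame bounds $A_\G,B_\G$, and $\theta=A_\G/B_\G$, or
\item[(B)] $\G$ has an $\ell_1$-self-localized dual frame, and $\theta=1$.
\end{enumerate}
Let $a:I\to G$ satisfy $0<D^-(a;I)\le D^+(a;I)<\infty$, and let
$(\F,a,\G)$ be $\ell_1$-localized. Then for all
$\epsilon,\delta\in(0,1)$ there is a set $J\subseteq I$ of uniform
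density such that
\begin{enumerate}
\item $\displaystyle\frac{D(a;J)}{D^-(a;I)}\ge\frac{(1-\epsilon)u^2}{B}$,
\smallskip
\item $\{f_j\}_{j\in J}$ has lower Riesz bound
$\cc(\epsilon)(1-\delta)\,\theta\,u^2$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem~2.6]{CP}, except that case (A) there requires $\G$
to be a Riesz basis. A Riesz basis is a frame with the same bounds, so
that case is included.

Taking $f_k=Te_k$, $u=1$ and $B=\|T\|^2$ in case (A) gives the operator
form. (If $D^-(a;G)=0$, the empty set will do.)

\begin{theorem}[\bf Infinite Dimensional Restricted Invertibility Theorem]
\label{thm:operator}
Let $\cc$ be admissible, let $\{e_k\}_{k\in G}$ and $\G$ be orthonormal
bases of $\HH$, and let $T$ be a bounded operator on $\HH$ with
$\|Te_k\|=1$ for all $k$. Suppose that $a:G\to G$ is one to one and that
$(\{Te_k\},a,\G)$ is $\ell_1$-localized. Then for all
$\epsilon,\delta\in(0,1)$ there is a set $J\subseteq G$ of uniform
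density such that
\begin{enumerate}
\item $D(a;J)\ge(1-\epsilon)D^-(a;G)/\|T\|^2$,
\item $\{Te_j\}_{j\in J}$ has lower Riesz bound $\cc(\epsilon)(1-\delta)$.
\end{enumerate}
\end{theorem}

The factor $D^-(a;G)$ equals $1$ when $a$ is onto. It does not appear in
\cite[Theorem~2.7]{CP}, but it is needed otherwise: for $G=\Z$,
$g_k=e_k$, $Te_k=e_{2k}$ and $a(k)=2k$, we have $\|T\|=1$, while every
$J$ has upper density at most $1/2$.

For $z=(x,\omega)\in\R^{2d}$, let
$\pi(z)\varphi(t)=e^{2\pi i\omega\cdot t}\varphi(t-x)$. The {\bf
Feichtinger algebra} $S_0(\R^d)$ consists of those
$\varphi\in L^2(\R^d)$ for which
$z\mapsto\langle\varphi,\pi(z)g_0\rangle$ is integrable, where $g_0$ is a
Gaussian. We write $D^\pm(\Lambda)$ for the Beurling densities of
$\Lambda\subseteq\R^{2d}$, and $D(\Lambda)$ when they agree. Our argument
also yields the Gabor form of the theorem; compare
\cite[Theorem~2.8]{CP}.

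\begin{theorem}\label{thm:gabor}
Let $\cc$ be admissible, let $0\ne\varphi\in S_0(\R^d)$, and let
$\{\pi(z)\varphi\}_{z\in\Lambda}$ be a Bessel system with bound $B$. Then
for all $\epsilon,\delta\in(0,1)$ there is a set
$\Lambda'\subseteq\Lambda$ of uniform Beurling density such that
\begin{enumerate}
\item $D(\Lambda')\ge(1-\epsilon)\|\varphi\|^2D^-(\Lambda)/B$,
\item $\{\pi(z)\varphi\}_{z\in\Lambda'}$ has lower Riesz bound
$\cc(\epsilon)(1-\delta)\|\varphi\|^2$.
\end{enumerate}
\end{theorem}

\section{Determinants and restricted invertibility}\label{sec:finite}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Put
\[
t=1-\sqrt{1-\epsilon},\qquad \lambda=t^2u^2,\qquad \mu=t(1-t)u^2 .
\]
For $J\subseteq\{1,\dots,n\}$, define $T_J:\ell_2(J)\to\HH$ by
$T_Je_j=f_j$, and let $M_J=T_J^*T_J-\lambda\,\mathrm{Id}$. Among the sets
$J$ for which $M_J$ is positive definite, fix one that maximizes
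\[
\mu^{-|J|}\det M_J .
\]
The empty set takes part, with value $1$. Positivity of $M_J$ gives (2).
To prove (1), we consider the positive finite rank operator
$X=T_JM_J^{-1}T_J^*$.

\smallskip
\noindent{\em Removing an index.} For $j\in J$, the matrix
$M_{J\setminus\{j\}}$ is positive definite. By Cramer's rule and
maximality,
\[
(M_J^{-1})_{jj}=\frac{\det M_{J\setminus\{j\}}}{\det M_J}\le\frac1\mu .
\]
Since $T_J^*T_J=M_J+\lambda\,\mathrm{Id}$, it follows that
\begin{equation}\label{eq:remove}
\tr X=|J|+\lambda\tr M_J^{-1}\le|J|\Big(1+\frac\lambda\mu\Big)
=\frac{|J|}{1-t}.
\end{equation}

\smallskip
\noindent{\em Adding an index.} Let $1\le i\le n$, and append $f_i$ to
the list $(f_j)_{j\in J}$. The Gram matrix of the longer list, minus
$\lambda\,\mathrm{Id}$, is
\[
M'=\begin{pmatrix}M_J&T_J^*f_i\\ (T_J^*f_i)^*&\|f_i\|^2-\lambda\end{pmatrix}.
\]
The Schur complement of $M_J$ in $M'$ is
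$s=\|f_i\|^2-\lambda-\langle Xf_i,f_i\rangle$. Suppose that $s>\mu$. Then
$M'$ is positive definite, so the longer list is linearly independent and
$i\notin J$. Moreover $\det M_{J\cup\{i\}}=s\det M_J>\mu\det M_J$, which
contradicts maximality. Hence $s\le\mu$, and therefore
\begin{equation}\label{eq:add}
\langle Xf_i,f_i\rangle\ge u^2-\lambda-\mu=(1-t)u^2,\qquad i=1,\dots,n .
\end{equation}

\smallskip
The Bessel inequality, applied to the eigenvectors of $X$, gives
$\sum_i\langle Xf_i,f_i\rangle\le B\tr X$. With \eqref{eq:add} and
\eqref{eq:remove} we get
\[
(1-t)u^2n\le\sum_{i=1}^n\langle Xf_i,f_i\rangle\le B\tr X
\le\frac{B|J|}{1-t}.
\]
As $(1-t)^2=1-\epsilon$, this is (1).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The frame $\G$ and the distinction between (A) and (B) enter only through
the following lemma.

\begin{lemma}\label{lem:form}
Under the hypotheses of Theorem~\ref{thm:main}, there are an inner
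product $[\cdot,\cdot]$ on $\HH$ and a nonnegative $\rho\in\ell_1(G)$
such that
\begin{align}
\theta\|f\|^2\le[f,f]&\le\|f\|^2, && f\in\HH,\label{eq:equiv}\\
\big|[f_i,f_j]\big|&\le\rho(a(i)-a(j)), && i,j\in I.\label{eq:decay}
\end{align}
\end{lemma}

\begin{proof}
Let $r$ be the sequence localizing $(\F,a,\G)$, and let
$\check r(k)=r(-k)$. In case (A), take
\[
[f,h]=\frac1{B_\G}\sum_{k\in G}\langle f,g_k\rangle\langle g_k,h\rangle .
\]
Then \eqref{eq:equiv} is the frame inequality, and \eqref{eq:decay} holds
with $\rho=B_\G^{-1}\,r*\check r$.

In case (B), take $[f,h]=\langle f,h\rangle$. The dual frame satisfies
$|\langle\widetilde g_k,\widetilde g_l\rangle|\le\widetilde r(k-l)$ for
some $\widetilde r\in\ell_1(G)$. Expanding $f_i$ and $f_j$ gives
\[
\langle f_i,f_j\rangle=\sum_{k,l\in G}\langle f_i,g_k\rangle
\langle\widetilde g_k,\widetilde g_l\rangle\langle g_l,f_j\rangle ,
\]
so \eqref{eq:decay} holds with $\rho=r*\widetilde r*\check r$. In both
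cases $\rho$ is a convolution of summable sequences, hence summable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $D=D^-(a;I)$. Since $D^+(a;I)<\infty$, the number
$N=\sup_{k\in G}|a^{-1}(k)|$ is finite. By continuity of $\cc$, there is
$\epsilon'\in(0,\epsilon)$ with
\[
\eta:=\theta u^2\big(\cc(\epsilon')-(1-\delta)\cc(\epsilon)\big)>0 .
\]
Choose $R\in\N$ so that
\begin{equation}\label{eq:tail}
N\sum_{k\notin Q_R(0)}\rho(k)\le\eta .
\end{equation}
For $L\in\N$, put $P=2L+1+R$ and $V=P^d|G_0|$. As $L\to\infty$ we have
$|Q_L|/V\to1$. Because $\epsilon'<\epsilon$ and $0<D<\infty$, we can
therefore fix $L$ with
\begin{equation}\label{eq:count}
(1-\epsilon')\,|a^{-1}(Q_L(x))|\ge(1-\epsilon)DV,\qquad x\in\Z^d .
\end{equation}

Let $m=\lceil(1-\epsilon)u^2DV/B\rceil$. For each $x\in P\Z^d$, apply the
admissibility of $\cc$, with parameter $\epsilon'$, to the finite family
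$\{f_i:a(i)\in Q_L(x)\}$. By \eqref{eq:count}, we obtain at least $m$
indices whose vectors have lower Riesz bound $\cc(\epsilon')u^2$. Keep
exactly $m$ of them, call this set $J_x$, and let
$J=\bigcup_{x\in P\Z^d}J_x$.

\smallskip
\noindent{\em Proof of (1).} The boxes $Q_L(x)$, $x\in P\Z^d$, are
disjoint. The number of them contained in a box $Q_S(y)$, and the number
of them meeting it, are both $(1+o(1))|Q_S|/V$ as $S\to\infty$, uniformly
in $y$. Hence $J$ has uniform density $m/V\ge(1-\epsilon)u^2D/B$.

\smallskip
\noindent{\em Proof of (2).} Let $b=\{b_j\}_{j\in J}$ be finitely
supported, and put $h_x=\sum_{j\in J_x}b_jf_j$ and $h=\sum_xh_x$. If
$i\in J_x$ and $j\in J_y$ with $x\ne y$, then $a(i)-a(j)\notin Q_R(0)$,
because $P-2L>R$. For fixed $i$, each value of $a(i)-a(j)$ is taken by at
most $N$ indices $j$. Thus \eqref{eq:decay} and \eqref{eq:tail} give
\[
\sum_{j\in J\setminus J_x}\big|[f_i,f_j]\big|\le\eta,\qquad i\in J_x .
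\]
Using $2|b_ib_j|\le|b_i|^2+|b_j|^2$ and $|[f_i,f_j]|=|[f_j,f_i]|$, we
conclude that $\sum_{x\ne y}|[h_x,h_y]|\le\eta\|b\|^2$. Now by both
halves of \eqref{eq:equiv},
\begin{align*}
\|h\|^2\ge[h,h]
&\ge\sum_x[h_x,h_x]-\eta\|b\|^2
\ge\theta\sum_x\|h_x\|^2-\eta\|b\|^2\\
&\ge\big(\theta\,\cc(\epsilon')u^2-\eta\big)\|b\|^2
=\cc(\epsilon)(1-\delta)\,\theta\,u^2\|b\|^2 .\qedhere
\end{align*}
\end{proof}

\begin{remark}\label{rem:form}
The proof shows that Theorem~\ref{thm:main} remains true if all
hypotheses involving $\G$ are replaced by \eqref{eq:equiv} and
\eqref{eq:decay}, for some $\theta\in(0,1]$ and $\rho\in\ell_1(G)$.
\end{remark}

\section{Gabor systems and the proof of Theorem~\ref{thm:gabor}}
\label{sec:gabor}

By Remark~\ref{rem:form}, no reference frame is needed here. We use one
standard fact \cite[Proposition~12.1.11]{G}: for $\varphi\in S_0(\R^d)$,
the continuous function $\Phi(z)=|\langle\varphi,\pi(z)\varphi\rangle|$
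belongs to the Wiener amalgam space, that is, the sequence
\[
\rho(k)=\sup\{\Phi(z):\|z-k\|_\infty\le1\},\qquad k\in\Z^{2d},
\]
is summable.

\begin{proof}[Proof of Theorem~\ref{thm:gabor}]
If $D^-(\Lambda)=0$, take $\Lambda'=\emptyset$. Otherwise let
$a:\Lambda\to\Z^{2d}$ round each coordinate down. Then
$a^{-1}(Q_R(x))=\Lambda\cap(x+[-R,R+1)^{2d})$, so densities with respect
to $a$ are Beurling densities.

We have $|\langle\pi(z)\varphi,\pi(w)\varphi\rangle|=\Phi(z-w)$ for all
$z,w\in\R^{2d}$. The Bessel inequality therefore gives
$\sum_{w\in\Lambda}\Phi(z-w)^2\le B\|\varphi\|^2$ for every $z$. Since
$\Phi$ is bounded below near $0$, this bounds the number of points of
$\Lambda$ in all balls of some fixed radius, and so
$D^+(\Lambda)<\infty$.

Finally, $\Phi(z-w)\le\rho(a(z)-a(w))$ for $z,w\in\Lambda$. Hence
\eqref{eq:equiv} and \eqref{eq:decay} hold for the inner product of
$L^2(\R^d)$, with $\theta=1$. Remark~\ref{rem:form}, with
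$u=\|\varphi\|$, completes the proof.
\end{proof}

\end{document}
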